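# The range of Exel's crossed product for covering maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel proved that every Cuntz–Krieger algebra is the crossed product of a Markov shift by its averaging transfer operator. We determine which purely infinite C\*-algebras with finitely many ideals arise when the shift is replaced by an arbitrary covering map of a compact metrizable space. On the Cantor set we find the range up to isomorphism, and on general spaces up to stable isomorphism. In particular, every unital UCT Kirchberg algebra arises from a space of dimension at most one. On the other hand, some extension of two UCT Kirchberg algebras is not even stably isomorphic to an Exel crossed product of a commutative algebra.

## 1. Introduction

A *covering system* is a surjective local homeomorphism $\sigma:X\to X$ of a nonempty compact metrizable space. Put
$$\alpha(f)=f\circ\sigma,\qquad \mathcal L(f)(x)=\frac1{\#\sigma^{-1}(x)}\sum_{\sigma(y)=x}f(y),$$
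and write $C^*(X,\sigma)$ for Exel's crossed product $C(X)\rtimes_{\alpha,\mathcal L}\mathbb N$. The main theorem of [Ex] (Theorem 6.2) says that Markov shifts give the Cuntz–Krieger algebras. We ask which other algebras this same construction produces.

Let $\mathcal P$ be the class of nonzero separable, nuclear, purely infinite C\*-algebras with finitely many ideals. Its simple members are the Kirchberg algebras.

### Previous results

* Exel's theorem has been extended to infinite graphs and matrices by changing the setting: to noncompact spaces [BRV], to partially defined shifts [ER], or to completely positive maps [Kw].
* Carlsen and Thomsen [CT] proved that a minimal non-injective covering system on a finite-dimensional space gives a unital UCT Kirchberg algebra. See also [GHK].
* Katsura [K4] realized all UCT Kirchberg algebras by topological graphs. His unital models have a singular vertex, so their shifts are only partially defined. Principal groupoid models are given in [ES, OY]. Deeley, Putnam and Strung [DPS] obtain all stable UCT Kirchberg algebras from proper open subgroupoids of the groupoids of covering systems.
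* Bentmann [Be] showed that a unital $B\in\mathcal P$ of real rank zero is a Cuntz–Krieger algebra if every simple subquotient satisfies the UCT, has finitely generated K-theory, and has free $K_1$ of the same rank as $K_0$. Exel's theorem therefore applies to such $B$.
* Meyer and Nest [MN, §5] leave open whether every object of the bootstrap class over a finite space $Z$ is $KK(Z)$-equivalent to a commutative algebra.

To my knowledge, the range of $C^*(X,\sigma)$ was not known even among simple purely infinite algebras.

### New results

**Theorem A.** *Let $B\in\mathcal P$ and $Z=\operatorname{Prim}B$. The following are equivalent.*

1. *$B$ is stably isomorphic to $C^*(X,\sigma)$ for some covering system.*
2. *The same holds with $\sigma$ exactly two-to-one.*
3. *$B$ is $KK(Z)$-equivalent to a separable commutative C\*-algebra over $Z$.*

*If these hold and $B$ is unital with $[1_B]=0$, then $B\cong C^*(X,\sigma)$ for a two-to-one covering system.*

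**Theorem B.** *A unital $B\in\mathcal P$ is isomorphic to $C^*(X,\sigma)$ for a covering system on the Cantor set if and only if $B$ has real rank zero and every simple subquotient satisfies the UCT and has free $K_1$-group.*

This removes the finite generation and rank restrictions in the combination of Exel's and Bentmann's theorems, and shows that the remaining conditions are necessary. It applies, for example, to $\mathcal O_\infty$ and to every unital purely infinite algebra of a countable graph.

**Theorem C.** *Every unital UCT Kirchberg algebra is isomorphic to $C^*(X,\sigma)$ for a covering system with $\dim X\le1$.*

Such a system is necessarily minimal and non-injective, so this is the converse of the Carlsen–Thomsen theorem. By Theorem B the dimension bound is optimal.

**Theorem D.**

(a) *The conditions of Theorem A hold whenever $B\in\mathcal P$ has real rank zero and its simple subquotients satisfy the UCT.*

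(b) *Real rank zero cannot be omitted. There is an extension $B\in\mathcal P$ of two UCT Kirchberg algebras that is not stably isomorphic to $A\rtimes_{\alpha,\mathcal L}\mathbb N$ for any unital commutative $A$, any endomorphism $\alpha$ and any transfer operator $\mathcal L$. It is not $KK(\operatorname{Prim}B)$-equivalent to a commutative algebra.*

Part (b) answers the question of Meyer and Nest negatively, already over a two-point space.

Our results concern only the class $\mathcal P$. The isomorphisms come from classification, so unlike Exel's they are not explicit. In the generality of Theorem A we do not determine which nonzero unit classes occur.

## 2. Tools

### Ideal-related KK-theory

Let $Z$ be a finite $T_0$-space, ordered by $z'\le z\iff z'\in\overline{\{z\}}$. Its open sets are the upward closed sets. Put $U_z=\{z':z'\ge z\}$.

A *C\*-algebra over $Z$* is a separable C\*-algebra $A$ with a lattice homomorphism $U\mapsto A(U)$ from open sets to ideals, such that $A(\emptyset)=0$ and $A(Z)=A$. It is *tight* if this map is bijective. Each locally closed $W\subseteq Z$ gives a subquotient $A(W)$. The algebras $A(z)=A(\{z\})$ are the *fibres*. We write $\mathbb C_z$ for $\mathbb C$ placed over $z$.

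We use the following facts from [MN].

**(K1)** The category $KK(Z)$ is triangulated by mapping cone triangles and is split exact. Countable direct sums are coproducts. The suspension $\Sigma=C_0(\mathbb R)\otimes-$ satisfies $\Sigma^2\cong\mathrm{id}$. The functors $A\mapsto K_*(A(W))$ are homological.

**(K2)** $KK_*(Z;\mathbb C_z,A)\cong K_*(A(U_z))$ naturally.

**(K3)** The bootstrap class is a triangulated subcategory. It contains every nuclear algebra over $Z$ whose fibres satisfy the UCT. A morphism in it is invertible if it induces K-theory isomorphisms on all fibres.

A separable nuclear algebra with finitely many ideals is purely infinite if and only if its simple subquotients are. It is then $\mathcal O_\infty$-stable, by Kirchberg's absorption theorem and permanence under extensions [TW]. Kirchberg's classification theorem [Ga, Theorem G] therefore gives:

**(Cl)** Two algebras in $\mathcal P$ that are tight over $Z$ and $KK(Z)$-equivalent are stably isomorphic. If they are unital and the equivalence preserves $[1]$, they are isomorphic.

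We call $A\xrightarrow{M}A'\xrightarrow{j}B$ *exact* if it extends to an exact triangle, and then write $B=\operatorname{Cof}(M)$. For $u\in K_0(A')$ put
$$\operatorname{Cof}(M,u)=(B,j_*u).$$
This pair is well defined up to isomorphism. It is unchanged if we compose $M$ with invertible morphisms and transport $u$, if we add an identity direct summand to $M$, or if we change $u$ by an element of $M_*K_0(A)$.

Call a morphism *elementary* if it is a finite integer combination of classes of equivariant \*-homomorphisms.

**Lemma 2.1.** *Let $M:\bigoplus_nA_n\to A$ be a morphism whose countably many components are elementary. Then $\Sigma M$ is the class of an equivariant \*-homomorphism $\varphi$. If $A$ and all $A_n$ are commutative, then $\operatorname{Cof}(M)$ is $KK(Z)$-equivalent to a commutative algebra.*

*Proof.* List all terms $\pm[\varphi_i]$ of all components, and choose disjoint open intervals $I_i\subset\mathbb R$. Let $\theta_i:C_0(\mathbb R)\cong C_0(I_i)\subset C_0(\mathbb R)$ preserve or reverse orientation according to the sign. The maps $\theta_i\otimes\varphi_i$ have orthogonal ranges, so their sum is a \*-homomorphism $\varphi$. It has the same components as $\Sigma M$. Its mapping cone is equivalent to $\Sigma^2\operatorname{Cof}(M)\cong\operatorname{Cof}(M)$, and it is commutative if $A$ and the $A_n$ are. ∎

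A *$Z$-space* is a second countable locally compact Hausdorff space $Y$ with a continuous *label* map $\pi:Y\to Z$. The commutative algebras over $Z$ are exactly the algebras $C_0(Y)$. We write $Y_W=\pi^{-1}(W)$, and similarly $Y_z$, $Y_{\le z}$ and $Y_{<z}$.

A continuous map $f$ between $Z$-spaces is *descending* if $\pi(f(y))\le\pi(y)$ for all $y$. For compact $V$, the equivariant \*-endomorphisms of $C(V)$ are the pullbacks $f^*$, extended by zero, along descending maps $f:D\to V$ with $D\subseteq V$ clopen.

### Topological graphs

We follow Katsura's conventions. A topological graph $E=(E^0,E^1,d,r)$ has a local homeomorphism $d$ and a continuous map $r$ from $E^1$ to $E^0$. An edge $e$ goes from $d(e)$ to $r(e)$. For second countable $E$, the algebra $\mathcal O(E)$ is separable and nuclear and satisfies the UCT [K1].

Call $E$ *compact* if $E^0$ and $E^1$ are compact metrizable and both $d$ and $r$ are surjective. All vertices are then regular. The shift on
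$$E^\infty=\{(e_1,e_2,\dots):d(e_i)=r(e_{i+1})\}$$
is a pullback of $d$, hence a covering system. Since $E^\infty$ is an inverse limit of finite covers of $E^0$, we have $\dim E^\infty\le\dim E^0$.

**(G1)** $C^*(X,\sigma)$ is the C\*-algebra of the Deaconu–Renault groupoid of $\sigma$ [EV]. For compact $E$, we have $\mathcal O(E)\cong C^*(E^\infty,\text{shift})$ [KL]. In particular, $C^*(X,\sigma)=\mathcal O(X,X,\sigma,\mathrm{id})$.

**(G2)** For compact $E$, the gauge-invariant ideals of $\mathcal O(E)$ correspond, by an order-reversing bijection, to the closed sets $K\subseteq E^0$ with $K=r(d^{-1}K)$. The ideal of $K$ is generated by $C_0(E^0\setminus K)$ [K3]. If $\mathcal O(E)$ has finitely many ideals, this describes all of them, since the circle has no proper subgroup of finite index.

**(G3)** Let $E$ be any topological graph in which the set of vertices reachable from each vertex is dense. Suppose some vertex has arbitrarily small relatively compact open neighbourhoods $W$ such that $\overline W$ is a proper subset of the set of starting points of length-two paths ending in $W$. Then $\mathcal O(E)$ is simple and purely infinite. This is a special case of [K4, Theorem A].

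## 3. Graphs over $Z$

A *graph over $Z$* is a compact graph $E$ whose vertex space $V$ is a $Z$-space, such that:

* $\pi(r(e))\le\pi(d(e))$ for every edge $e$;
* every $v\in V$ is the range of an edge $e$ with $\pi(d(e))=\pi(v)$.

Let $A=C(V)$, and let $H=C(E^1)$ be the graph correspondence. It is finitely generated and projective, and $A(U)H\subseteq HA(U)$ for open $U$. So it defines a class $[H]\in KK(Z;A,A)$. Let $E_z$ be the graph with vertex space $V_z$ and all edges having both ends in $V_z$.

The next lemma is an ideal-related form of Pimsner's exact sequence [Pi].

**Lemma 3.1.** *The ideals generated by the $A(U)$ make $\mathcal O(E)$ an algebra over $Z$. Its fibre at $z$ is Morita equivalent to $\mathcal O(E_z)$. The sequence*
$$A\xrightarrow{\,1-[H]\,}A\longrightarrow\mathcal O(E)$$
*is exact, where the second map is the unital inclusion.*

*Proof.* Let $\mathcal T$ be the Toeplitz algebra of $H$, with creation operators $t(\xi)$. Let $p$ be the vacuum projection and $q:\mathcal T\to\mathcal O=\mathcal O(E)$ the quotient by $p$. Write $\mathcal T(U)$ and $\mathcal O(U)$ for the ideals generated by $A(U)$.

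These assignments clearly preserve unions. For intersections, take $a\in A(U)$, $a'\in A(U')$, $\xi\in H^{\otimes m}$ and $\eta\in H^{\otimes n}$. We can write $a\xi=\xi'b$ and $a'\eta=\eta'b'$ with $b\in A(U)$ and $b'\in A(U')$. Then
$$a\,t(\xi)t(\eta)^*a'^*=t(\xi')\,bb'^*\,t(\eta')^*\in\mathcal T(U\cap U').$$
Hence $\mathcal T(U)\mathcal T(U')=\mathcal T(U\cap U')$, and likewise for $\mathcal O$.

For closed $F\subseteq Z$, let $E_F$ be the compact graph $(V_F,d^{-1}V_F,d,r)$. By the universal properties, $\mathcal T(F)$ is its Toeplitz algebra and $\mathcal O(F)=\mathcal O(E_F)$. Thus $\mathcal O(z)$ is the ideal of $\mathcal O(E_{\le z})$ generated by $C_0(V_z)$. Every edge of $E_{\le z}$ ending in $V_z$ starts in $V_z$. The ideal generated by such a hereditary open set is Morita equivalent to the algebra of the restricted graph [K2, §9], which here is $\mathcal O(E_z)$.

Let $C_q$ be the mapping cone of $q$. Consider the equivariant \*-homomorphisms
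$$\iota:A\hookrightarrow\mathcal T,\qquad \nu:A\to C_q,\quad \nu(a)=(ap,0).$$
On the quotient at each closed $F$, the map $\iota$ is a KK-equivalence by [Pi]. So is $\nu$, because there it is a full corner embedding into $\ker q_F$ followed by the excision map. By the five lemma, both maps induce K-theory isomorphisms on all fibres. All these quotients are nuclear and satisfy the UCT, so the fibres do too. By (K3), $\iota$ and $\nu$ are $KK(Z)$-equivalences.

The composite of $\nu$ with $C_q\to\mathcal T$ is $a\mapsto ap$. The map $\iota$ is the orthogonal sum of this map and $a\mapsto a(1-p)$. The latter has class $[\iota]\circ[H]$, since $H\otimes_A\mathcal T\cong(1-p)\mathcal T$. So the exact sequence $C_q\to\mathcal T\to\mathcal O$ is isomorphic to the one claimed. ∎

**Remark 3.2.** Suppose $C^*(X,\sigma)$ has finite primitive spectrum $Z$. By (G1) and (G2), the lattice of open subsets of $Z$ is isomorphic to the lattice of open $W\subseteq X$ with $\sigma^{-1}W=W$. In both lattices the operations are union and intersection. So the isomorphism is $U\mapsto\pi^{-1}(U)$ for a continuous $\pi:X\to Z$ with $\pi\sigma=\pi$. Thus $(X,X,\sigma,\mathrm{id})$ is a graph over $Z$, and Lemma 3.1 applies to $C^*(X,\sigma)$ with its tight structure.

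## 4. The realization theorem

A graph $E$ over $Z$ *realizes* a pair $(B,u)$, where $u\in K_0(B)$, if $\mathcal O(E)$ is tight and purely infinite and there is a $KK(Z)$-equivalence $\mathcal O(E)\to B$ taking $[1]$ to $u$.

Call a compact $Z$-space $V$ *admissible* if it has a finite set $G$ of descending self-maps with these two properties.

**(A1)** The orbit of each $v\in V$ under the monoid generated by $G$ is dense in $V_{\le\pi(v)}$.

**(A2)** For each $z\in Z$ there are $v_z\in V_z$ and $g\in G$ such that $g$ is constantly $v_z$ on a neighbourhood of $v_z$ in $V_z$.

The maps in $G$ will supply the edges needed for tightness and pure infiniteness. A matrix identity cancels their contribution to KK-theory.

**Theorem 4.1.** *Let $V$ be admissible, let $M\in KK(Z;C(V),C(V))$ be elementary, and let $u\in C(V,\mathbb Z)\subseteq K_0(C(V))$. Then some graph $E$ realizes $\operatorname{Cof}(M,u)$. Its vertex space consists of finitely many copies of $V$. Its edge space is a finite disjoint union of clopen subsets of $E^0$, with $d$ the inclusion on each. Every vertex emits at least two edges.*

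*Proof.* Call a morphism *positive* if it is a finite sum of classes of equivariant \*-homomorphisms. Positive endomorphisms preserve the nonnegative functions in $C(V,\mathbb Z)$. Write $\mathbf 1$ for the constant function one.

For any endomorphism $N$ of $C(V)$ in $KK(Z)$, define an endomorphism of $C(V\times\{1,2\})$ by
$$Q=\begin{pmatrix}M+N&N\\1&1\end{pmatrix}
=\begin{pmatrix}1&N\\0&1\end{pmatrix}
\begin{pmatrix}M&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
The factorization gives
$$\operatorname{Cof}(Q,(x,y))\cong\operatorname{Cof}(M,x-Ny).\tag{1}$$

*Step 1: making $M$ positive.* Write $M=M_+-M_-$ with $M_\pm$ positive, and take $N=M_-+1$. Then $Q$ is positive and $Q\mathbf 1\ge\mathbf 1$. The space $V\times\{1,2\}$ is admissible, using the maps $g\times\mathrm{id}$ and the flip. By (1) we may replace $(V,M,u)$ by $(V\times\{1,2\},Q,(u,0))$. So assume that $M$ is positive and $M\mathbf 1\ge\mathbf 1$. Assume also that $\mathrm{id}\in G$.

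*Step 2: the graph and its unit class.* Put $\Gamma=\sum_{g\in G}[g^*]$. Choose an integer $k$ so large that
$$w=\mathbf 1-u-\Gamma\mathbf 1+kM\mathbf 1\ge0.$$
Now take
$$N=\Gamma+\sum_{i\ge1}\,[\,a\mapsto 1_{\{w\ge i\}}a\,].$$
The sum is finite, and $\mathbf 1-N\mathbf 1=u-kM\mathbf 1$. By (1), the corresponding $Q$ satisfies
$$\operatorname{Cof}(Q,(\mathbf 1,\mathbf 1))\cong\operatorname{Cof}(M,u).$$

By construction, $1+Q$ is a finite sum of classes $[f_l^*]$, where each $f_l$ is a descending map on a clopen subset $D_l$ of $E^0=V\times\{1,2\}$. Put $E^1=\bigsqcup_lD_l$, with $d$ the inclusion and $r=f_l$ on $D_l$. The summand $1$ gives a loop at every vertex, so $E$ is a graph over $Z$. It has the form stated in the theorem, and $1-[H]=-Q$. Lemma 3.1 now gives
$$(\mathcal O(E),[1])\cong\operatorname{Cof}(M,u).$$

*Step 3: the fibres.* For all $v\in V$, $g\in G$ and $i\in\{1,2\}$, the graph has edges
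$$(v,i)\to(v,1),\qquad (v,1)\to(g(v),i).$$
By (A1), the vertices reachable from a vertex with label $z$ are dense in $E^0_{\le z}$. The set $E^0_z$ is open in $E^0_{\le z}$, and a path with both ends in $E^0_z$ stays in $E^0_z$. So the reachable sets in $E_z$ are dense.

Let $O\subseteq V_z$ be an open neighbourhood of $v_z$ as in (A2). Every point of $O\times\{1,2\}$ starts a length-two path in $E_z$ ending at $(v_z,1)$. Thus (G3) applies, using neighbourhoods of $(v_z,1)$ with compact closure in $O\times\{1\}$. By Lemma 3.1, every fibre of $\mathcal O(E)$ is nonzero, simple and purely infinite. Hence $\mathcal O(E)\in\mathcal P$.

*Step 4: tightness.* By (G2), every ideal is generated by $C_0(E^0\setminus K)$ for a closed set $K$ containing all vertices reachable from it. If $K$ contains a vertex with label $z$, then $K\supseteq E^0_{\le z}$ by Step 3. So $K=E^0_F$ for a closed $F\subseteq Z$, and the ideal is $\mathcal O(E)(Z\setminus F)$. Different open sets give different ideals, since no fibre is zero. ∎

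### A supply of admissible spaces

Let $\Delta$ be the order complex of $Z$: the space of probability vectors $t=(t_z)_{z\in Z}$ whose support is a chain. It is a $Z$-space under McCord's map $\pi(t)=\max\operatorname{supp}t$. We identify its vertex set $\Delta^0$ with the set $Z$. Each $\Delta_{\le z}$ is a cone with apex $z$.

Fix $0<\varepsilon<1/(2\,\#Z)$ and put $a_z=\#\{z':z'\le z\}$. Define descending maps $c_0,c_1:\Delta\to\Delta$ by
$$c_0(t)_z=\frac{a_zt_z}{\sum_ya_yt_y},\qquad
c_1(t)_z=\frac{(t_z-\varepsilon)_+}{\sum_y(t_y-\varepsilon)_+}.$$
The sets $R_z=\{t:t_z\ge1-\varepsilon\}$ are disjoint neighbourhoods of the vertices, and $c_1\equiv z$ on $R_z$. Since $a_z$ is strictly increasing in $z$, the iterates $c_0^n(t)$ converge to the vertex $\pi(t)$. Therefore
$$c_1c_0^n(t)=\pi(t)\quad\text{for all large }n.\tag{2}$$

Let $\mathcal C=\{0,1\}^{\mathbb N}$.

**Lemma 4.2.** *Let $P$ be $\Delta$ or $\Delta^0$. Let $T$ be a compact $Z$-space containing $P$, with a label-preserving retraction $h:T\to P$. Suppose there is a descending map $\gamma:\mathcal C\times P\to T$ with $\gamma(\mathcal C\times\{z\})=T_{\le z}$ for all $z$. Then $V=T\sqcup(\mathcal C\times P)$ is admissible.*

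*Proof.* Extend $h$ to $V$ by projection onto $P$. Let $G$ consist of the following maps:

* $c_0h$ and $c_1h$, with values in $P\subseteq T$;
* $v\mapsto(0^\infty,h(v))$;
* $(\xi,t)\mapsto(0\xi,t)$, $(\xi,t)\mapsto(1\xi,t)$ and $\gamma$, each extended by the identity on $T$.

The map $c_1h$ gives (A2), with $v_z=z$.

By (2), the orbit of $v\in V_z$ contains the vertex $z$. It therefore contains $(\xi,z)$ for every eventually zero sequence $\xi$. Applying $\gamma$ gives a dense subset of $T_{\le z}$. Applying $v\mapsto(0^\infty,h(v))$ and then the prefix maps to this set gives a dense subset of $\mathcal C\times P_{\le z}$. This proves (A1). ∎

## 5. Proof of Theorem A

The implication (2)⇒(1) is trivial.

### (1)⇒(3)

By Remark 3.2, it suffices to show that $\operatorname{Cof}(1-[H])$ is equivalent to a commutative algebra, where $H$ is the correspondence of $(X,X,\sigma,\mathrm{id})$. We use the classical Pontryagin–Thom description of the transfer of a finite covering, as in the work of Kahn–Priddy and Becker–Gottlieb.

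Choose a partition of unity $\rho=(\rho_1,\dots,\rho_n):X\to\mathbb R^n$, with $n$ even, subordinate to open sets on which $\sigma$ is injective. If $x\ne x'$ and $\sigma x=\sigma x'$, then the vectors $\rho(x)$ and $\rho(x')$ have disjoint supports, so $\|\rho(x)-\rho(x')\|_1=2$. Let $\mathbb B$ be the open unit ball of $\|\cdot\|_1$, and put
$$e_s:X\times\mathbb B\to X\times\mathbb R^n,\qquad e_s(x,v)=(\sigma x,\,s\rho(x)+v),\qquad 0\le s\le1.$$

Each $e_s$ is a label-preserving local homeomorphism. Summation over its fibres defines an equivariant correspondence from $C_0(X\times\mathbb B)$ to $C_0(X\times\mathbb R^n)$, with left action by compact operators. The map $(x,v,s)\mapsto(e_s(x,v),s)$ is also a local homeomorphism, so these correspondences are homotopic.

Let $\beta$ be the class of the inclusion $C_0(\mathbb B)\subset C_0(\mathbb R^n)$, which is a KK-equivalence. The class of $e_0$ is $[H]\otimes\beta$. The map $e_1$ is an open embedding, so its class is that of a \*-homomorphism. Hence $(1-[H])\otimes\beta$ is elementary. By Bott periodicity its cofibre is equivalent to $\operatorname{Cof}(1-[H])$. Lemma 2.1 gives (3).

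### (3)⇒(1)

Suppose $B$ is $KK(Z)$-equivalent to $C_0(Y)$. We construct a graph realizing $(B,0)$.

*Step 1: there is a label-preserving continuous map $h:Y\to\Delta$.* Use induction on $\#Z$. Let $z$ be maximal, and suppose $h$ is defined on the closed set $Y_{Z\setminus\{z\}}$. The compact contractible polyhedron $\Delta_{\le z}$ is an absolute retract, so $h|_{Y_{<z}}$ extends to a map $k:Y_{\le z}\to\Delta_{\le z}$. Choose a continuous $\delta:Y_{\le z}\to[0,1]$ with zero set $Y_{<z}$. On the closed set $Y_{\le z}$ put $h=(1-\delta)k+\delta z$. The two definitions agree on the overlap $Y_{<z}$, and $h(Y_z)\subseteq\Delta_z$.

*Step 2: compactification.* For a locally compact space $W$ with a map $h:W\to\Delta$, let
$$\widehat W=\{(w,h(w)):w\in W\}\cup(\{\infty\}\times\Delta)\subseteq W^+\times\Delta.$$
This space is compact. It contains $W$ as an open subset with complement $\Delta$. The second projection extends $h$ to a retraction, through which we label $\widehat W$.

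Using the map $h$ of Step 1, put
$$K=\widehat{Y\times\mathbb N},\qquad T=\widehat{Y\times\mathbb N\times(0,1)},$$
where $0\in\mathbb N$. There is a continuous label-preserving surjection $K\times[0,1]\to T$, written $(k,s)\mapsto[k,s]$. It is the identity on $Y\times\mathbb N\times(0,1)$ and sends every other $(k,s)$ to $h(k)$.

*Step 3: admissibility.* Choose a continuous surjection
$$\mathcal C\to\prod_{z\in Z}(K_{\le z}\times[0,1]),\qquad \xi\mapsto(k_z(\xi),s_z(\xi))_z.$$
Let $\lambda_{\xi,z}:[0,1]\to T_{\le z}$ be the concatenation of the segment from $z$ to $h(k_z(\xi))$ in $\Delta_{\le z}$ with the path $s\mapsto[k_z(\xi),s\,s_z(\xi)]$. It depends continuously on $\xi$. Define
$$\gamma(\xi,t)=\begin{cases}\lambda_{\xi,z}\big((t_z-1+\varepsilon)/\varepsilon\big),&t\in R_z,\\ c_1(t),&t\notin\bigcup_zR_z.\end{cases}$$
Both formulas give $z$ when $t_z=1-\varepsilon$, so $\gamma$ is continuous. It is descending because $\pi(t)\ge z$ on $R_z$. Also $\gamma(\mathcal C\times\{z\})=T_{\le z}$. By Lemma 4.2, $V=T\sqcup(\mathcal C\times\Delta)$ is admissible.

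*Step 4: an Eilenberg swindle.* Let $f:T\to T$ fix $\Delta$ and send $(y,n,s)$ to $(y,n+1,s)$. It has a continuous label-preserving left inverse, which sends $(y,0,s)$ to $h(y)$. So there is an equivariantly split extension
$$0\to\Sigma C_0(Y)\to C(T)\xrightarrow{f^*}C(T)\to0,$$
and $\operatorname{Cof}([f^*])\cong C_0(Y)$. Extend $f$ by the identity on $\mathcal C\times\Delta$. Theorem 4.1, with $M=[f^*]$ and $u=0$, gives a graph $E$ realizing $(B,0)$. Now (Cl) and (G1) give (1).

### (3)⇒(2) and the last assertion

Let $E$ be the graph just constructed. Each vertex $v$ emits $k(v)\ge2$ edges. Number them according to the clopen pieces of $E^1$, and let $f_1(v),\dots,f_{k(v)}(v)$ be their ranges. Then $k$ is locally constant and the $f_i$ are continuous.

Define a compact graph $E'$ with vertices $(v,i)$, where $1\le i<k(v)$. Each $(v,i)$ emits exactly two edges:

* one goes to $(f_i(v),1)$;
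* the other goes to $(v,i+1)$ if $i<k(v)-1$, and to $(f_{k(v)}(v),1)$ if $i=k(v)-1$.

The shift on $E'^\infty$ is two-to-one. The edges of $E$ correspond to the nontrivial paths of $E'$ that meet $E^0\times\{1\}$ exactly at their two ends.

Let $X_0\subseteq E'^\infty$ be the clopen set of paths with range in $E^0\times\{1\}$. Every point enters $X_0$ after a bounded number of shifts, and the first return map on $X_0$ is conjugate to the shift on $E^\infty$. The reduction of the Deaconu–Renault groupoid to $X_0$ is the groupoid of this return map, since any relation $\sigma^mx=\sigma^ny$ can be shifted until the common point lies in $X_0$. By (G1), $\mathcal O(E)$ is a full corner of $\mathcal O(E')$. So $\mathcal O(E')$ is stably isomorphic to $B$, which proves (2).

The correspondence of $E'$ is a free right module of rank two. Hence $[1]=2[1]$ in $K_0(\mathcal O(E'))$, that is, $[1]=0$. If $B$ is unital with $[1_B]=0$, then (Cl) gives $B\cong\mathcal O(E')$. ∎

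## 6. Proofs of Theorems B and C

**Proposition 6.1.** *Let $Y$ be a nonempty $Z$-space with locally constant labels. Let $M$ be an elementary endomorphism of $C_0(Y)$, and let $u\in C_c(Y,\mathbb Z)$. Then $\operatorname{Cof}(M,u)$ is realized by a graph $E$ with $\dim E^0\le\dim Y$.*

*Proof.* Let $T=\bigsqcup_zY_z^+$, and identify its points at infinity with $P=\Delta^0$. Let $h:T\to P$ be the label-preserving retraction. Each $T_{\le z}$ is a continuous image of $\mathcal C$. Since $P$ is discrete, Lemma 4.2 shows that $V=T\sqcup(\mathcal C\times P)$ is admissible. Also $\dim V=\dim Y$.

Split exactness gives $C(T)\cong C_0(Y)\oplus C(P)$ in $KK(Z)$. An equivariant \*-endomorphism $\varphi$ of $C_0(Y)$ is the orthogonal sum of its components $\varphi_{z'z}:C_0(Y_z)\to C_0(Y_{z'})$, where $z\le z'$. The class $[\varphi_{z'z}]\oplus0$ is the difference between the classes of the unitization of $\varphi_{z'z}$ and the unitization of the zero map. The class $0\oplus1$ is that of $a\mapsto a\circ h$. Hence $M\oplus1$ is elementary on $C(T)$. Add the identity of $C(\mathcal C\times P)$ and apply Theorem 4.1. ∎

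Call $C_0(S)$ *free* if $S$ is a countable discrete $Z$-space. By (K1) and (K2), the morphisms $C_0(S_1)\to C_0(S_0)$ are the group homomorphisms $\mathbb Z[S_1]\to\mathbb Z[S_0]$ that send each $s$ into the span of the $s'$ with $\pi(s')\ge\pi(s)$.

Such a morphism need not be elementary, because one generator may occur in infinitely many relations. A telescope removes this difficulty.

**Lemma 6.2.** *Let $\partial:C_0(S_1)\to C_0(S_0)$ be a morphism of free algebras, and let $u\in\mathbb Z[S_0]$. Then $\operatorname{Cof}(\partial,u)\cong\operatorname{Cof}(M,u')$ for some elementary endomorphism $M$ of $C_0(\Delta^0\times\mathbb N)$ and some $u'\in C_c(\Delta^0\times\mathbb N,\mathbb Z)$.*

*Proof.* Put $S_0'=S_0\times\mathbb N$ and $S_1'=S_1\sqcup S_0'$. Define $\partial':\mathbb Z[S_1']\to\mathbb Z[S_0']$ as follows. On $S_0'$ put
$$\partial'(s,n)=(s,n)-(s,n+1).$$
For $t\in S_1$, write $\partial t=\sum_i\pm s_{t,i}$, allowing repetitions, and put
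$$\partial't=\sum_i\pm(s_{t,i},n_{t,i}),$$
where $(t,i)\mapsto n_{t,i}$ is injective.

The elements $(s,0)$ and $(s,n)-(s,n+1)$ form a basis of $\mathbb Z[S_0']$, and this change of basis respects labels. In this basis
$$\partial'=\begin{pmatrix}\partial&0\\ \beta&1\end{pmatrix}$$
for some morphism $\beta$. So $\partial'$ has the same pointed cofibre as $\partial$, with $u$ placed on $S_0\times\{0\}$.

Each element of $S_0'$ occurs at most three times in total in the formulas defining $\partial'$. Therefore $\partial'$ is a finite signed sum of morphisms whose matrices have entries $0$ and $1$, with at most one $1$ in each row. Such a matrix sends the minimal projections to mutually orthogonal projections, so it is the class of a \*-homomorphism. Thus $\partial'$ is elementary.

Finally, add the identity of $C_0(\Delta^0\times\mathbb N)$. The domain and codomain now both have countably infinitely many points of each label, so both are isomorphic to $C_0(\Delta^0\times\mathbb N)$. ∎

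The following resolution argument is in the spirit of [Be] and [BM].

**Lemma 6.3.** *Let $D$ be in the bootstrap class. Suppose $K_0(D(U_z))\to K_0(D(z))$ is onto for all $z$. This holds if $D$ has real rank zero, and also if $K_1(D(z))=0$ for all $z$.*

(a) *There is an exact sequence $N\to A_0\to D$ with $A_0$ free, such that $K_1(N(z))=0$ for all $z$ and $K_0(A_0)\to K_0(D)$ is onto.*

(b) *If every $K_1(D(z))$ is free abelian, then $N$ is equivalent to a free algebra.*

*Proof.* In real rank zero, projections lift from quotients and generate $K_0$, which gives the surjectivity hypothesis. If all fibres have $K_1=0$, then by induction so do all subquotients. The six-term sequence then gives the hypothesis again.

(a) For each $z$, choose countably many generators of $K_0(D(z))$ and lift them to $K_0(D(U_z))$. By (K2) they define a morphism from a free algebra $A_0$ to $D$ that is onto on $K_0$ of every fibre. Complete it to an exact sequence $N\to A_0\to D$. Then $K_1(N(z))=0$, and
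$$0\to K_1(D(z))\to K_0(N(z))\to K_0(A_0(z))\tag{3}$$
is exact. It follows that $K_1(N)=0$, so $K_0(A_0)\to K_0(D)$ is onto.

(b) By (3), each $K_0(N(z))$ is free abelian. Apply the construction in (a) to $N$, using bases as generators. The resulting morphism $A_1\to N$ is a K-theory isomorphism on every fibre. It is invertible by (K3). ∎

**Proof of Theorem B.** Suppose $B$ satisfies the stated conditions, and let $Z=\operatorname{Prim}B$. By Lemma 6.3, $(B,[1_B])\cong\operatorname{Cof}(\partial,u)$ for a morphism $\partial$ of free algebras. By Lemma 6.2 and Proposition 6.1, this pair is realized by a graph $E$ with $\dim E^0=0$. By (Cl) and (G1), $B\cong C^*(X,\sigma)$ with $X=E^\infty$ zero-dimensional.

An isolated point of $X$ would give a corner of $B$ isomorphic to the group C\*-algebra of a subgroup of $\mathbb Z$. This contradicts pure infiniteness. So $X$ is the Cantor set.

Conversely, let $B=C^*(X,\sigma)\in\mathcal P$ with $X$ the Cantor set. By Remark 3.2 and Lemma 3.1, the simple subquotients satisfy the UCT, and for every locally closed $W\subseteq Z$ there is an exact sequence
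$$0\to K_1(B(W))\to C_c(X_W,\mathbb Z)\to C_c(X_W,\mathbb Z)\to K_0(B(W))\to0.$$
The group $C_c(X_W,\mathbb Z)$ is free abelian, hence so is $K_1(B(W))$.

For open sets $U'\subseteq U$, the restriction map $C_c(X_U,\mathbb Z)\to C_c(X_{U\setminus U'},\mathbb Z)$ is onto. So $K_0(J)\to K_0(J/I)$ is onto for all ideals $I\subseteq J$ of $B$. A separable purely infinite algebra with this property has real rank zero if its primitive spectrum has a basis of compact open sets [PR, Theorem 4.2]. That condition is automatic for finite $Z$. ∎

**Proof of Theorem C.** Let $B$ be a unital UCT Kirchberg algebra, so that $Z$ is a point. Choose injective maps $\partial_0,\partial_1$ between countable free abelian groups with cokernels $K_0(B)$ and $K_1(B)$. Choose a lift $u$ of $[1_B]$. By the UCT,
$$(B,[1_B])\cong\operatorname{Cof}(\partial_0\oplus\Sigma\partial_1,(u,0)).$$
By Lemma 6.2, we may replace $\partial_0$ and $\partial_1$ by elementary endomorphisms of $C_0(\mathbb N)$. Then $\partial_0\oplus\Sigma\partial_1$ is elementary on $C_0(Y)$, where $Y=\mathbb N\sqcup(\mathbb N\times\mathbb R)$. Proposition 6.1 gives a graph realizing $(B,[1_B])$ with $\dim E^0\le1$. Apply (Cl) and (G1). ∎

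## 7. Proof of Theorem D

**(a)** Lemma 6.3(a) gives an exact sequence $N\to A_0\to B$. Applying both parts of that lemma to $N$ gives an exact sequence $A_2\to A_1\to N$. Here $A_0,A_1,A_2$ are free. Let $\partial$ be the composite $A_1\to N\to A_0$. The octahedral axiom gives an exact sequence
$$\Sigma A_2\to\operatorname{Cof}(\partial)\to B.\tag{4}$$

Each component of $\partial$ is an integer combination of coordinate inclusions $\mathbb C\to A_0$. The proof of Lemma 2.1 therefore represents $\Sigma\partial$ by a \*-homomorphism $\varphi:\Sigma A_1\to\Sigma A_0$ that maps each summand $C_0(\mathbb R)$ into finitely many summands. Its mapping cone $D$ is commutative and equivalent to $\operatorname{Cof}(\partial)$.

We claim that, for every open $U$, each $x\in K_1(D(U))$ is the class of a \*-homomorphism $C_0(\mathbb R)\to D(U)$. Since $K_1(\Sigma^2A_0(U))=0$, the group $K_1(D(U))$ embeds in $K_1(\Sigma A_1(U))$ as the kernel of $\varphi_*$. Represent the image of $x$ by a \*-homomorphism $\chi$ from $C_0(\mathbb R)$ into finitely many summands of $\Sigma A_1(U)$.

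Then $\varphi\chi$ has finitely many nonzero coordinates. Each is induced by a based self-map of the circle of degree zero, and so is null-homotopic. A null-homotopy of $\varphi\chi$ is precisely a lift of $\chi$ to $D(U)$. By injectivity this lift represents $x$, which proves the claim.

By the claim and (K2), every component $\Sigma\mathbb C_z\to D$ of the first map in (4) is the class of an equivariant \*-homomorphism. Lemma 2.1 shows that $B$ is $KK(Z)$-equivalent to a commutative algebra.

**(b)** Complex conjugation is a known obstruction to groupoid models [BS]. Here we detect it in the six-term sequence.

Every cyclic six-term exact sequence of countable abelian groups is the K-theory sequence of an extension $0\to I\to B\to B/I\to0$ of stable UCT Kirchberg algebras [Rø, Proposition 5.4]. Choose the sequence in which all six groups are $\mathbb Z/9$ and all six maps are multiplication by $3$. Then $B\in\mathcal P$. The boundary maps are nonzero, so $B$ is not a direct sum, and $I$ is its only nontrivial ideal.

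*No extension with this six-term sequence has a conjugate-linear \*-automorphism $\kappa$ preserving the ideal.* Indeed, extend $\kappa$ to unitizations and entrywise to matrices. It induces automorphisms of the six groups by $[p]\mapsto[\kappa(p)]$ and $[v]\mapsto[\kappa(v)]$. These commute with the four functorial maps and with the index map. They anticommute with the exponential map, because
$$\kappa(e^{2\pi ia})=e^{-2\pi i\kappa(a)}\qquad(a=a^*).$$

The six automorphisms are multiplications by units $\lambda_1,\dots,\lambda_6$ of $\mathbb Z/9$. The five commutation relations make all $\lambda_i$ congruent modulo $3$. The anticommutation relation then gives $\lambda_1\equiv-\lambda_1\pmod3$, which is impossible for a unit.

Every commutative algebra over $\operatorname{Prim}B$ has such an automorphism, namely $a\mapsto a^*$. An ideal-related KK-equivalence preserves the six-term sequence. Hence $B$ is not $KK(\operatorname{Prim}B)$-equivalent to a commutative algebra, although it lies in the bootstrap class by (K3).

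Finally, let $A$ be unital and commutative, and let $\alpha$ and $\mathcal L$ be arbitrary. Exel's Toeplitz algebra is universal for the relations
$$Sa=\alpha(a)S,\qquad S^*aS=\mathcal L(a).$$
The conjugate-linear automorphism $a\mapsto a^*$ of $A$ commutes with $\alpha$ and $\mathcal L$. By universality it extends to an involutive conjugate-linear \*-automorphism $\kappa$ with $\kappa(S)=S$.

If $(a,k)$ is a redundancy with $a\in\overline{A\alpha(A)A}$, then so is $(a^*,\kappa(k))$. Hence $\kappa$ descends to $A\rtimes_{\alpha,\mathcal L}\mathbb N$, and it extends to the stabilization. If this algebra were stably isomorphic to $B$, then $\kappa$ would preserve the unique nontrivial ideal, contradicting the statement above. ∎
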